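\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mc O}
\newcommand{\I}{\mc I}
\newcommand{\J}{\mc J}
\newcommand{\M}{\mc M}
\newcommand{\N}{\mc N}
\newcommand{\K}{\mc K}
\newcommand{\coH}{\operatorname{H}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\trd}{\operatorname{trdeg}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ind}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Standing Hypothesis}
\numberwithin{equation}{section}
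\makeatletter
\let\c@equation\c@theorem
\makeatother

\begin{document}

\title{Noncommutative blowups along subschemes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subalgebras generated in degree one of a generic Zhang twist of a polynomial ring are noetherian. The answer is a system of rank inequalities on the generating space; Rogalski's rings are the case where that space has codimension one. Apart from Zhang twists themselves, none of these algebras is strongly noetherian, and the noetherian ones include two-generated domains of every GK-dimension at least three. We deduce this from a necessary and sufficient condition for the na\"ive blowup of a projective variety, along a closed subscheme of any dimension, to be noetherian. On an abelian variety of characteristic zero with a dense translation, every subscheme of codimension at least two satisfies the condition.
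\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. A $k$-algebra $A$ is \emph{strongly left noetherian} if $A\otimes_kC$ is left noetherian for every commutative noetherian $k$-algebra $C$. This property underlies generic flatness and the existence of Hilbert schemes in noncommutative geometry \cite{ASZ,AZ}. Rogalski showed that it can fail for a noetherian connected graded algebra \cite[Theorem~1.2]{Ro}. His examples are generated by a hyperplane in the degree one part of a twisted polynomial ring. In this paper we allow an arbitrary subspace, and decide exactly when the result is noetherian.

\begin{definition}\label{def R}
Let $\phi$ be a graded automorphism of $U=k[x_0,\dots,x_t]$. The Zhang twist $S$ is the space $U$ with product $f\star g=\phi^n(f)g$ for $g\in U_n$. For a subspace $V\subseteq S_1$, let $R(\phi,V)$ be the subalgebra of $S$ generated by $V$. We call $\phi$ \emph{generic} if either
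\begin{enumerate}
\item $\cha k=0$ and the induced automorphism of $\mb P^t$ has a dense orbit, or
\item $\phi(x_i)=p_ix_i$, where $p_1/p_0,\dots,p_t/p_0$ are algebraically independent over the prime field.
\end{enumerate}
\end{definition}

These include all the twists for which \cite{Ro} exhibits an explicit noetherian example. We may replace $S_1$ by the smallest $\phi$-stable subspace containing $V$, on which $\phi$ is again generic. If then $\dim V\le1$ or $V=S_1$, the ring $R(\phi,V)$ is itself a twisted polynomial ring. Our first theorem settles every other case. For a nonempty finite set $A\subseteq\mb Z$ put
\[
V_A=\sum_{j\in A}\phi^j(V),\qquad
\rho(A)=\min\Big\{\sum_i(\dim V_{A_i}-1)\ :\ A=A_1\sqcup\dots\sqcup A_s,\ A_i\ne\emptyset\Big\}.
\]

\begin{theorem}[Theorem~\ref{classification}]\label{main 1}
Let $\phi$ be generic, let $2\le\dim V\le t$, and assume that $V$ lies in no proper $\phi$-stable subspace of $S_1$. Then $R(\phi,V)$ is left noetherian if and only if it is right noetherian, if and only if
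\begin{equation}\label{LA}
\dim\,(V_A+F)/F\ \ge\ \min\{\rho(A)+1,\ \dim S_1/F\}
\end{equation}
for all nonempty finite $A\subseteq\mb Z$ and all $\phi$-stable subspaces $F\subseteq S_1$. The ring has GK-dimension $t+1$, and is not strongly noetherian on either side.
\end{theorem}

For suitable diagonal $\phi$, a very general $V$ of any dimension from $2$ to $t$ satisfies \eqref{LA}, and a two-dimensional $V$ does so exactly when none of its Pl\"ucker coordinates vanishes (Corollary~\ref{examples}). For instance, let $\cha k=0$, let $p_0=1$, and let $p_1,\dots,p_t$ be distinct primes, $t\ge2$. Inside
\[
S=k\{x_0,\dots,x_t\}/(p_jx_ix_j-p_ix_jx_i),
\]
the two elements $x_0+x_1+\dots+x_t$ and $x_1+2x_2+\dots+tx_t$ generate a noetherian domain of GK-dimension $t+1$ that is not strongly noetherian. The rings of this dimension in \cite{Ro} need $t$ generators.

Keeler, Rogalski and Stafford \cite{KRS} recognized Rogalski's rings as \emph{na\"ive blowups} $R(X,Z,L,\sigma)$ with $Z$ a point, and extended his theorem to other varieties $X$. Rogalski and Stafford \cite{RS} then treated zero-dimensional $Z$, which as far as we know is the most general centre for which the noetherian property has been established. In Theorem~\ref{main 1} the centre is a linear space of dimension $t-\dim V$. Once $Z$ has positive dimension its translates meet one another, and every hypersurface meets all of them. Our second theorem handles such centres. Write $\I_j$ for the ideal sheaf of $Z_j=\sigma^{-j}(Z)$.

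\begin{theorem}[Theorems~\ref{criterion} and \ref{not strong}]\label{main 2}
Let $X$ be a projective variety, $\sigma$ an element of a connected algebraic group acting on $X$, and $L$ an ample invertible sheaf. Let $Z\neq\emptyset$ be a closed subscheme of codimension at least two with $\I_0\otimes L$ globally generated, and suppose that the number of $Z_j$ through a point is bounded. Then $R(X,Z,L,\sigma)$ is left noetherian if and only if every subvariety $Y\subseteq X$ satisfies:
\begin{enumerate}
\item[$(\mathrm T_Y)$] there are an integer $m$ and a dense open $Y^\circ\subseteq Y$ such that the sheaf $\tor_1^X(\OO_Y,\OO_X/\I_m\I_{m+1}\cdots\I_{n-1})$ vanishes on $Y^\circ$ for all $n\ge m$.
\end{enumerate}
The ring is never strongly noetherian on either side.
\end{theorem}

When $Z$ is a point, the boundedness assumption says that it has infinite order, and the criterion becomes the critical density condition of \cite[Theorem~5.12]{Ro}. In many cases only finitely many $Y$ need to be tested.

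\begin{theorem}[Theorem~\ref{orbits}, Corollary~\ref{abelian}]\label{main 3}
Let $\cha k=0$. Suppose that the closure $G$ of $\langle\sigma\rangle$ is connected, is affine or semiabelian, and has finitely many orbits on $X$, none contained in $Z$. Then the boundedness assumption in Theorem~\ref{main 2} is automatic, and it suffices to check $(\mathrm T_Y)$ for the orbit closures. In particular, if $\sigma$ is a dense translation of an abelian variety, then $R(X,Z,L,\sigma)$ is noetherian for every $Z$ and $L$ as in Theorem~\ref{main 2}.
\end{theorem}

The model for this is Sierra's work on idealizer rings, whose noetherian property is governed by the transversality of a \emph{single} translate $Z_j$ to $Y$. She reduces that condition to invariant $Y$ in characteristic zero \cite[Theorems~1.8 and 1.9]{Si}; see also \cite{BSS}. For blowups, transversality of single translates is not enough (Example~\ref{not enough}). We have to control several translates with independently varying exponents, and do so with the Mordell--Lang theorem and an eigenvalue count (Proposition~\ref{translates}).

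For zero-dimensional $Z$, the results of \cite{RS} allow more general $\sigma$ and $L$ than Theorem~\ref{main 2}. We do not know whether our assumptions on $\sigma$ and $L$ can be removed in higher dimension, and we do not study the $\chi$ conditions here. In positive characteristic a dense orbit does not suffice for Theorem~\ref{main 1}, by \cite[Example~12.9]{Ro}.

\section{Basic definitions}\label{definitions}

Varieties are integral, subvarieties are closed, and points need not be closed. We write $[m,n)=\{m,\dots,n-1\}$.

\begin{hypothesis}\label{data}
$X$ is a projective variety of dimension $t\ge2$, and $\sigma$ belongs to a connected algebraic group $\mb G$ acting on $X$. The invertible sheaf $L$ is ample. The nonempty closed subscheme $Z$ has codimension at least two and ideal sheaf $\I$, and $\I\otimes L$ is globally generated.
\end{hypothesis}

Put $Z_j=\sigma^{-j}(Z)$, $\I_j=(\sigma^j)^*\I$ and $L_j=(\sigma^j)^*L$. Each $L_j$ is algebraically equivalent to $L$. For finite $A\subseteq\mb Z$ let
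\[
\I_A=\prod_{j\in A}\I_j,\qquad L_A=\bigotimes_{j\in A}L_j,\qquad \J_A=\I_A\otimes L_A,
\]
and write $\J_j=\J_{\{j\}}$ and $E_j=\coH^0(\J_j)$. The \emph{na\"ive blowup} is the connected graded domain
\[
R=R(X,Z,L,\sigma)=\bigoplus_{n\ge0}\coH^0(X,\J_{[0,n)}),\qquad fg=(\sigma^n)^*(f)\otimes g\quad(g\in R_n).
\]
We follow the convention of \cite{Ro}, which is opposite to that of \cite{KRS}. The maps $(\sigma^{-n})^*$ on $R_n$ give an isomorphism
\begin{equation}\label{opposite}
R^{op}\cong R(X,Z_{-1},L_{-1},\sigma^{-1}),
\end{equation}
so we work on the left. The next hypothesis is in force through \S\ref{strong}, and will be verified in the applications.

\begin{hypothesis}\label{bounded}
There is an integer $N$ such that no point of $X$ lies in $Z_j$ for more than $N$ values of $j\in\mb Z$.
\end{hypothesis}

Thus near a point $y$ we have $\I_A=\I_{A_y}$, where $A_y=\{j\in A: y\in Z_j\}$ has at most $N$ elements.

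Let $Y$ be a subvariety with ideal sheaf $\mc P$. Recall that
\[
\tor_1^X(\OO_Y,\OO_X/\I_A)=(\mc P\cap\I_A)/\mc P\I_A=\ker(\I_A\otimes\OO_Y\to\OO_Y).
\]
If $Y\subseteq Z_j$ for some $j\in A$, this is nonzero at the generic point of $Y$. Otherwise it is the torsion subsheaf of $\I_A\otimes\OO_Y$. Call $m$ \emph{large for $Y$} if $Y\not\subseteq Z_j$ for all $j\ge m$; all $m\gg0$ have this property. The integer in $(\mathrm T_Y)$ is necessarily large for $Y$. Removing finitely many $Z_j$ from $Y^\circ$, we see that if $(\mathrm T_Y)$ holds, then it holds with every $m$ that is large for $Y$.

The following two commutative lemmas are proved in the appendix.

\begin{lemma}\label{uniform}
Fix $Y$ and $\mc P$ as above, a section $h$ of an invertible sheaf on $Y$, and an integer $r$. There is a constant $c$ such that the following hold for all $q\ge c$, all $A$ with $|A|\le r$, and all $j\in\mb Z$.
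\begin{enumerate}
\item $\coH^i(\OO_Y\otimes\J_A\otimes L^q)=0$ for $i>0$.
\item The sheaf $(\mc P\cap\I_A)\otimes L_A\otimes L^q$ is globally generated, and the multiplication map $(\bigotimes_{i\in A}E_i)\otimes\coH^0(L^q)\to\coH^0(\J_A\otimes L^q)$ is onto.
\item A local section of $\I_A\otimes\OO_Y$ killed by a power of $h$ is killed by $h^q$.
\item If $Y\cap Z_j\neq\emptyset$, then $h^0(\OO_{Y\cap Z_j}\otimes L^q)\le c\,q^{\dim(Y\cap Z_j)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{local}
Let $D$ be a regular local ring containing a field.
\begin{enumerate}
\item If $\bar D$ is a nonzero factor ring of $D$, and $M$ is a finitely generated module with $\tor_1^D(\bar D,M)=0$, then $\pd M\le\dim\bar D$.
\item Let $F_\bullet$ be a finite complex of finitely generated free modules in degrees $\ge0$. Suppose that its localization at each prime $\mf q$ is homotopy equivalent to such a complex in degrees $0,\dots,\ell(\mf q)$, where $\ell(\mf q)\le\operatorname{ht}\mf q$. Then $\coH_i(F_\bullet)=0$ for $i>0$. If also $\ell(\mf q)<\operatorname{ht}\mf q$ for all $\mf q\ne0$, then $\coH_0(F_\bullet)$ is torsionfree.
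\end{enumerate}
\end{lemma}

\section{The noetherian property for $R$}\label{noetherian}

As in \cite{VdB,KRS}, we first work with sheaves and then take global sections. A \emph{sheaf module} $\M$ is a sequence of coherent sheaves $\M_n$, zero for $n\ll0$, with associative unital maps $\J_{[m,n)}\otimes\M_m\to\M_n$ for $m\le n$. It is \emph{finitely generated} if $\J_n\otimes\M_n\to\M_{n+1}$ is onto for $n\gg0$. It is \emph{noetherian} if all its submodules are finitely generated, or equivalently if they satisfy the ascending chain condition. Both properties depend only on a tail $\M_{\ge m}$. If $\M$ is finitely generated, the union of the supports of the $\M_n$ is closed, and we write $\dim\M$ for its dimension.

For a coherent sheaf $\mc F$, let $\mc F\ind m$ be the sheaf module with $\J_{[m,n)}\otimes\mc F$ in degree $n\ge m$ and zero elsewhere. This is right exact in $\mc F$, and maps $\mc F\ind m\to\M$ correspond to maps $\mc F\to\M_m$. The space $\Gamma(\M)=\bigoplus_n\coH^0(\M_n)$ is a graded left $R$-module, on whose degree $n$ part $f\in R$ acts through $(\sigma^n)^*f$. Note that $\Gamma(\OO_X\ind l)\cong R[-l]$.

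\begin{lemma}\label{filter}
Let $\M$ be finitely generated with $\dim\M=d$. For all $m\gg0$ the tail $\M_{\ge m}$ has a finite filtration in which each factor either has dimension less than $d$, or is a quotient of $(\OO_Y\otimes L^a)\ind m$ for some $a\in\mb Z$ and some $d$-dimensional component $Y$ of the support of $\M$.
\end{lemma}

\begin{proof}
For $m\gg0$ the tail is a quotient of $\M_m\ind m$. Since $L$ is ample, $\M_m$ has a finite filtration with factors $\OO_W\otimes L^a$, where $W$ is a subvariety of its support. Take the submodules generated by the terms of this filtration.
\end{proof}

\begin{proposition}\label{sheaf noeth}
If $(\mathrm T_Y)$ holds for all $Y$, then every finitely generated sheaf module is noetherian.
\end{proposition}

\begin{proof}
We induct on the dimension $d$, starting with the zero module. Tensoring with $L^a$ preserves submodule lattices. So by Lemma~\ref{filter} it is enough to treat $\N=\OO_Y\ind m$, where $\dim Y=d$ and $m$ is large for $Y$. The torsion subsheaves $\mc T_n$ of the $\OO_Y$-modules $\N_n$ form a submodule $\mc T$.

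Choose a nonzero section $h$ of a power of $L|_Y$ vanishing on $Y\setminus Y^\circ$. By $(\mathrm T_Y)$, each $\mc T_n$ is killed by a power of $h$. Locally $\N_n\cong\I_A\otimes\OO_Y$ with $|A|\le N$, so by Lemma~\ref{uniform}(3) one power $h^q$ kills every $\mc T_n$. If $h^qs$ is torsion then so is $s$, and hence $h^qs=0$. Thus $\mc T\cap h^q\N=0$, and $\mc T$ embeds in $\N/h^q\N$. This module is finitely generated of dimension less than $d$, so $\mc T$ is noetherian.

The terms of $\bar\N=\N/\mc T$ are torsionfree of rank one on $Y$ in degrees $\ge m$. Let $\K\subseteq\bar\N$ be a submodule with $\K_l\ne0$, and let $\K'$ be the submodule generated by $\K_l$. Then $\bar\N_{\ge l}/\K'$ is a quotient of $(\bar\N_l/\K_l)\ind l$, which is noetherian by induction. So $\K_{\ge l}/\K'$, and therefore $\K$, is finitely generated.
\end{proof}

We next prove a vanishing theorem. Its first ingredient needs no transversality. Induction over subproducts of ideals is familiar from regularity theory \cite{CH,DS}; here we organize it by a Koszul complex.

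\begin{lemma}\label{koszul}
For each subvariety $Y$ there is $q$ such that $\coH^i(\OO_Y\otimes\J_A\otimes L^q)=0$ for all $i>0$ and all finite $A\subseteq\mb Z$.
\end{lemma}

\begin{proof}
Let $r=(t+1)(N+1)$, and take $q$ from Lemma~\ref{uniform}(1). We induct on $|A|$, and may assume $|A|>r$. Fix $A'\subseteq A$ of size $r$.

There are $g_j\in E_j$, for $j\in A'$, with no common zero as sections of the $L_j$. Indeed, let $W$ be a nonempty closed set, and take $N+1$ indices not yet used. Each component of $W$ fails to lie in $Z_j$ for one of these indices, and then a general $g_j$ does not vanish on it. So the $N+1$ new sections cut down the dimension of $W$, and $t+1$ rounds suffice.

Form the complex with terms
\[
C_p=\bigoplus_{B\subseteq A',\ |B|=p}\J_{A\setminus B}\qquad(0\le p\le r),
\]
whose differentials are multiplications by the $g_j$ with the Koszul signs. Where $g_j$ does not vanish we have $\I_j=\OO_X$, and $C_\bullet$ is the cone of an isomorphism given by $g_j$. So $C_\bullet$ is locally contractible, and it stays exact after tensoring with $\OO_Y\otimes L^q$. By induction the resulting terms with $p\ge1$ have no higher cohomology. The same therefore holds for the term with $p=0$.
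\end{proof}

To remove the twist by $L^q$ we use that $Z$ has codimension at least two.

\begin{lemma}\label{codim two}
If $(\mathrm T_Y)$ holds, then for $j\gg0$ every component of $Y\cap Z_j$ has codimension at least two in $Y$.
\end{lemma}

\begin{proof}
Otherwise, by Hypothesis~\ref{bounded}, infinitely many codimension one points of $Y$ lie in $\bigcup_{j\ge m}Z_j$. Choose one, $y\in Z_j$, which lies in $Y^\circ$ and at which $Y$ is regular. For $n>j$ the module $\I_{[m,n)}\otimes\OO_{Y,y}$ is an ideal of a discrete valuation ring, and so is cyclic. By Nakayama's lemma the proper ideal $(\I_{[m,n)})_y$ is principal. This contradicts the codimension of $Z$.
\end{proof}

\begin{lemma}\label{gain}
Let $\dim Y=d$, and suppose that every component of $Y\cap Z_j$ has codimension at least two in $Y$ for all $j\ge m$. There is $\epsilon>0$ such that, for each $a\in\mb Z$,
\[
h^0\big(\I_{[m,m+n)}\OO_Y\otimes L_{[m,m+n)}\otimes L^a\big)\ge\epsilon n^d\qquad\text{for }n\gg0.
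\]
\end{lemma}

\begin{proof}
Put $b=\lceil n^{2/3}\rceil$. By Lemma~\ref{uniform}(4), vanishing on the $n$ subschemes $Y\cap Z_j$, $j\in[m,m+n)$, imposes $O(nb^{d-2})=o(b^d)$ conditions on $\coH^0(\OO_Y\otimes L^b)$. For $n\gg0$ there is thus a nonzero section $s$ vanishing on all of them. By Hypothesis~\ref{bounded}, $s^N$ is a section of $\I_{[m,m+n)}\OO_Y\otimes L^{bN}$.

The sheaf $L_{[m,m+n)}\otimes L^{a-bN}$ is algebraically equivalent to $L^{n+a-bN}$, and $bN=o(n)$. By Fujita's vanishing theorem \cite{Fu} and Riemann--Roch, it has at least $\epsilon n^d$ independent sections on $Y$ for $n\gg0$. Multiply them by $s^N$.
\end{proof}

\begin{proposition}\label{vanishing}
Suppose that $(\mathrm T_Y)$ holds for all $Y$. If $\M$ is finitely generated, then $\coH^i(\M_n)=0$ for all $i>0$ and $n\gg0$.
\end{proposition}

\begin{proof}
Call $\M$ \emph{acyclic} if it satisfies the conclusion. This property depends only on a tail and is closed under extensions. We induct on $d=\dim\M$. By Proposition~\ref{sheaf noeth}, all modules below are finitely generated.

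By Lemmas~\ref{filter} and \ref{codim two}, we may assume that $\M$ is a quotient of $(\OO_Y\otimes L^a)\ind m$, where $\dim Y=d$ and Lemma~\ref{gain} applies to $Y$ and $m$. If some $\M_n$ with $n\ge m$ is a torsion $\OO_Y$-module, then a tail of $\M$ has dimension less than $d$, and we are done. Otherwise the torsion submodule of $\M$ has dimension less than $d$, and after factoring it out we have
\[
\M_n=\I_{[m,n)}\OO_Y\otimes L_{[m,n)}\otimes L^a\qquad(n\ge m).
\]

Take $q$ from Lemma~\ref{koszul}. By Lemma~\ref{gain} there is a nonzero map $\OO_Y\otimes L^q\to\M_l$ for some $l$. The induced map $(\OO_Y\otimes L^q)\ind l\to\M_{\ge l}$ is an isomorphism at the generic point of $Y$ in every degree. Its kernel and cokernel therefore have dimension less than $d$, and are acyclic. Its source is acyclic by Lemma~\ref{koszul}. The long exact sequences show that the image, and then $\M$, is acyclic.
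\end{proof}

We can now characterize the noetherian property. The passage from sheaves to sections in the first half of the proof is Van den Bergh's \cite[Theorem~5.2]{VdB}.

\begin{theorem}\label{criterion}
Under Hypotheses~\ref{data} and \ref{bounded}, $R$ is left noetherian if and only if $(\mathrm T_Y)$ holds for every subvariety $Y\subseteq X$. If $R$ is finitely generated, its GK-dimension is $t+1$.
\end{theorem}

\begin{proof}
Assume that every $(\mathrm T_Y)$ holds, and let $I$ be a graded left ideal of $R$. The subsheaves $\K_n\subseteq\J_{[0,n)}$ generated by the $I_n$ form a submodule $\K$ of $\OO_X\ind0$. By Proposition~\ref{sheaf noeth}, finitely many elements $f_i\in I_{l_i}$ give a surjection $\bigoplus_i\OO_X\ind{l_i}\to\K$, and its kernel is finitely generated. By Proposition~\ref{vanishing}, for $n\gg0$ we have
\[
I_n\subseteq\coH^0(\K_n)=\sum_iR_{n-l_i}f_i\subseteq I_n .
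\]
So $I$ is finitely generated, and $R$ is left noetherian.

Conversely, let $R$ be left noetherian. Fix $Y$, with ideal $\mc P$, and $m$ large for $Y$. Take $q$ from Lemma~\ref{uniform}(2) with $r=N$. Let $M$ be the submodule of $\Gamma(L^q\ind m)$ generated by its degree $m$ part $\coH^0(L^q)$. Let $M'\subseteq M$ consist of the elements that vanish on $Y$ as sections of the sheaves $L_{[m,n)}\otimes L^q$. Then $M'$ is generated in degrees $\le l$ for some $l\ge m$. Set $Y^\circ=Y\setminus\bigcup_{m\le j<l}Z_j$.

Let $y\in Y^\circ$ and $n\ge l$, and trivialize all invertible sheaves at $y$. The germs of $M'_n$ lie in $(\mc P\I_{[l,n)})_y=(\mc P\I_{[m,n)})_y$. On the other hand, put $B=[m,n)_y$. By Lemma~\ref{uniform}(2), the ideal $(\mc P\cap\I_B)_y$ is generated by elements of $(\prod_{j\in B}E_j)\coH^0(L^q)$ that vanish on $Y$. Multiply these by elements of $E_j$ not vanishing at $y$, one for each $j\in[m,n)\setminus B$. We obtain elements of $M'_n$ that generate $(\mc P\cap\I_{[m,n)})_y$. Hence $\mc P\cap\I_{[m,n)}=\mc P\I_{[m,n)}$ at $y$. For $m\le n<l$ this is trivial, and so $(\mathrm T_Y)$ holds.

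Finally, $\epsilon n^t\le\dim R_n\le h^0(L_{[0,n)})=O(n^t)$ for $n\gg0$, by Lemma~\ref{gain} with $Y=X$. This gives the GK-dimension.
\end{proof}

\section{The strong noetherian property}\label{strong}

We use generic flatness \cite[Theorem~0.1]{ASZ}: if $A$ is a strongly left noetherian $k$-algebra, $C$ a finitely generated commutative $k$-domain, and $M$ a finitely generated $A\otimes C$-module, then $M[f^{-1}]$ is flat over $C[f^{-1}]$ for some $0\ne f\in C$. The two steps below adapt the arguments of \cite{KRS,RS} for points.

\begin{theorem}\label{not strong}
Under Hypotheses~\ref{data} and \ref{bounded}, $R$ is not strongly noetherian on either side.
\end{theorem}

\begin{proof}
By \eqref{opposite} it is enough to treat the left side. Suppose that $R$ is strongly left noetherian, and let $\operatorname{Spec}C$ be a nonempty affine open subset of $X$. As $R_n$ generates $\J_{[0,n)}$, the $R\otimes C$-module $\bigoplus_n\coH^0(\operatorname{Spec}C,\J_{[0,n)})$ is cyclic. By generic flatness, all the $\I_{[0,n)}$ are invertible on one dense open set. Since $Z$ has codimension at least two, this open set misses every $Z_j$ with $j\ge0$. So some nonzero ideal sheaf $\mc P$ vanishes at all points of these $Z_j$.

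Let $\eta$ be the generic point of a component of $Z$ of maximal dimension, and put $\eta_j=\sigma^{-j}(\eta)$. The $\eta_j$ are distinct by Hypothesis~\ref{bounded}, and $\eta_j$ can lie in $Z_i$ only as a generic point. Choose $e$ such that $\I_z\supseteq\mf m_z^e$ at each generic point $z$ of $Z$, and set $\K=\mc P^{eN}$. Then $\K\subseteq\I_{[0,n)}$ at $\eta_j$ for all $j,n\ge0$.

By Theorem~\ref{criterion} and Proposition~\ref{sheaf noeth}, the submodule of $\OO_X\ind0$ with terms $(\K\cap\I_{[0,n)})\otimes L_{[0,n)}$ is generated in degrees $\le l$ for some $l$. Take $n>l$ and $y=\eta_l\in Z_l$. Then
\[
\K_y=(\K\cap\I_{[0,n)})_y=\big(\I_{[l,n)}(\K\cap\I_{[0,l)})\big)_y\subseteq\mf m_y\K_y .
\]
Nakayama's lemma gives $\K_y=0$, which is absurd.
\end{proof}

\section{The transversality property}\label{transversality}

In this section we keep Hypothesis~\ref{data} but do not assume Hypothesis~\ref{bounded}.

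\begin{definition}\label{good}
Let $G$ be a connected commutative algebraic group in which $g$ generates a dense subgroup. The pair $(G,g)$ is \emph{good} if one of the following holds:
\begin{enumerate}
\item[(a)] $\cha k=0$ and $G$ is semiabelian;
\item[(b)] $G=\mb G_m^n$ and the coordinates of $g$ are algebraically independent over the prime field;
\item[(c)] $\cha k=0$ and $G=\mb G_a\times T$ for a torus $T$.
\end{enumerate}
\end{definition}

Quotients of good pairs are good. In characteristic zero every affine $G$ is of type (a) or (c), since its unipotent part is a vector group with a dense cyclic subgroup. For $m\in\mb Z^s$ write $g^m=(g^{m_1},\dots,g^{m_s})$.

\begin{lemma}\label{ML}
In cases \textup{(a)} and \textup{(b)}, if $B\subseteq G^s$ is closed, then $\{m\in\mb Z^s:g^m\in B\}$ is a finite union of cosets of subgroups.
\end{lemma}

\begin{proof}
Case (a) is the Mordell--Lang theorem \cite{La,Fa,Vo}. In case (b), let $\mb F$ be the prime field. Expand the coefficients of the equations of $B$ in a basis of $k$ over $\mb F(g)$, and clear denominators. The condition $g^m\in B$ becomes a finite system of equations $\sum_lc_lg^{\alpha_l(m)}=0$, in multi-index notation, with $c_l\in\mb F$ and $\alpha_l:\mb Z^s\to\mb Z^n$ affine linear. Such an equation holds exactly when the $c_l$ sum to zero over each class of equal exponents. So if the system holds at $m$, it holds on the whole coset defined by the coincidences $\alpha_l(m)=\alpha_{l'}(m)$. Only finitely many such cosets exist.
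\end{proof}

The analogous statement is false in case (c). There we use the following substitute, which is derived from Ax's theorem in the appendix.

\begin{lemma}\label{Ax}
In case \textup{(c)}, let $m^1,m^2,\dots\in\mb Z^s$ be distinct, and suppose that every infinite subset of $\{g^{m^\nu}\}$ has the same closure $B\subseteq G^s$. Let $\bar B$ be the closure of the image of $B$ in $T^s$. Then $\dim B>\dim\bar B$.
\end{lemma}

\begin{proposition}\label{translates}
Let $(G,g)$ be good, let $\pi:Y\to G$ be a morphism from a variety, and let $W_1,\dots,W_s\subseteq G$ be subvarieties of codimensions $r_1,\dots,r_s$. There is $m_0$ with the following property. If all $|m_i|$, and all $|m_i-m_j|$ with $i\neq j$, are at least $m_0$, then each component of $\pi^{-1}(\bigcap_ig^{m_i}W_i)$ has codimension in $Y$ at least
\[
\sum_ir_i\ \text{ in cases \textup{(a)} and \textup{(b)}},\qquad \sum_ir_i-(s-1)\ \text{ in case \textup{(c)}}.
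\]
\end{proposition}

\begin{proof}
For $b\in G^s$ put $Y_b=\pi^{-1}(\bigcap b_iW_i)$. If the statement fails, there are distinct tuples $m^\nu$, with $|m_i^\nu|\to\infty$ and $|m_i^\nu-m_j^\nu|\to\infty$ for $i\ne j$, such that the $Y_{b^\nu}$ for $b^\nu=g^{m^\nu}$ have a fixed dimension $\delta\ge0$ violating the bound. Pass to a subsequence lying in a closed set $B\subseteq G^s$ that is minimal among those containing infinitely many terms. Then $B$ is irreducible, and every subsequence is dense in it. By constructibility, $\dim Y_b=\delta$ for all $b$ in a dense open set $B^\circ\subseteq B$.

\emph{Cases \textup{(a)} and \textup{(b)}.} By Lemma~\ref{ML} we may assume that the $m^\nu$ lie in one coset of a subgroup $\Lambda\subseteq\mb Z^s$, and that this coset maps into $B$. None of the functions $m_i$ and $m_i-m_j$ is constant on the coset. So some $(p_1,\dots,p_s)\in\Lambda$ has distinct nonzero entries. Fix $\nu$ with $b^\nu\in B^\circ$. The morphism $a\mapsto(b_i^\nu a^{p_i})_i$ sends the dense subgroup $\langle g\rangle$ into $B$, and so sends the generic point $a$ of $G$ into $B^\circ$.

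Replace $W_i$ by $b_i^\nu W_i$, and let $n=\dim G$. We obtain a finitely generated field $K=k(a,y)$, with $y\in Y(K)$, such that
\[
\trd_{k(a)}K=\delta,\qquad z_i:=a^{-p_i}x\in W_i(K),\quad\text{where }x=\pi(y).
\]
Choose a transcendence basis $f_1,\dots,f_\delta\in k(y)$ of $K$ over $k(a)$.

We construct a vector space $\Omega$ over a field of characteristic zero and a homomorphism $\ell:G(K)\to\Omega^n$.
\begin{itemize}
\item In case (a), let $\Omega=\Omega_{K/k}$ and $e_j=df_j$. Let $\ell(u)$ be the list of pullbacks under $u$ of a basis of invariant $1$-forms.
\item In case (b), choose a valuation $v$ of $K/k$ for which the values of the $f_j$ and of the coordinates of $a$ are rationally independent. Let $\Omega$ be its value group tensored with $\mb Q$, let $e_j=v(f_j)$, and let $\ell(u)=(v(u_1),\dots,v(u_n))$.
\end{itemize}
In both cases the entries of $\ell(a)$ and the $e_j$ form a basis of $\Omega$. Moreover, the elements of $\Omega$ arising from a subfield $K'\supseteq k$ span a space of dimension at most $\trd_kK'$; in case (b) this is Abhyankar's inequality.

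Write $\ell(x)\equiv M\ell(a)$ modulo the span of the $e_j$, with $M$ an $n\times n$ matrix. Then $\ell(z_i)\equiv(M-p_i)\ell(a)$. Applying the dimension bound to $k(z_i)$ and to $k(y)$ gives
\[
\rk(M-p_i)\le n-r_i,\qquad \rk M+\delta\le\dim Y .
\]
So $M$ has an eigenspace of dimension at least $r_i$ for $p_i$. The $p_i$ are distinct and nonzero, whence $\rk M\ge\sum r_i$. Thus $\delta\le\dim Y-\sum r_i$, a contradiction.

\emph{Case \textup{(c)}.} Now $\delta\ge\dim Y-\sum r_i+s$. Let $b$ be the generic point of $B$. Choose a point $y$ of $Y_b$ with $\trd_{k(b)}k(b,y)=\delta$, and put $z_i=b_i^{-1}\pi(y)\in W_i$. Denote images in $T$ by bars. Let $\bar W_i\subseteq T$ be the closure over $k$ of $\bar z_i$, and let $\bar r_i$ be its codimension. Since $\trd_k k(z_i)\le\dim T+1-r_i$, we have $\bar r_i\ge r_i-1$, and equality forces $z_i$ to be algebraic over $k(\bar z_i)$.

Apply case (a) to $Y\to T$ and the $\bar W_i$. Its conclusion holds at almost all $\bar b^\nu$, and hence at the generic point $\bar b$ of $\bar B$. Therefore
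\[
\delta\le\trd_{k(\bar b)}k(\bar b,y)\le\dim Y-\sum\bar r_i\le\dim Y-\sum r_i+s\le\delta ,
\]
and equality holds throughout. So each $z_i$, and hence $b$, is algebraic over $k(\bar b,y)$. Comparing the transcendence degrees of $k(b,y)$ and $k(\bar b,y)$ gives $\dim B+\delta=\dim\bar B+\delta$. This contradicts Lemma~\ref{Ax}.
\end{proof}

The loss of $s-1$ in case (c) turns out to be exactly what the next proof can afford.

\begin{theorem}\label{orbits}
Let $G$ be the closure of $\langle\sigma\rangle$ in $\mb G$. Suppose that $(G,\sigma)$ is good, that $G$ has finitely many orbits on $X$, and that $Z$ contains none of them. Then Hypothesis~\ref{bounded} holds, and $R$ is left noetherian if and only if $(\mathrm T_Y)$ holds for each orbit closure $Y$.
\end{theorem}

\begin{proof}
We identify each orbit $O$ with a quotient group of $G$. It forms a good pair with the image of $\sigma$ or of $\sigma^{-1}$.

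\emph{Step 1: Hypothesis~\ref{bounded}.} It suffices to consider closed points of one orbit $O$. In cases (a) and (b), apply Proposition~\ref{translates} with $Y=O$, with $s=\dim O+1$, and with the $W_i$ ranging over the components of $Z\cap O$. After translating by a power of $\sigma$, we find $m_0$ such that any $s$ of the $Z_j$ whose indices are pairwise at least $m_0$ apart have no common point in $O$. So no point of $O$ lies on more than $sm_0$ of the $Z_j$.

In case (c), choose a nonzero regular function $f$ on the affine group $O$ vanishing on $Z\cap O$. For $y\in O$, the sequence $f(\sigma^jy)$ is a nonzero linear recurrence whose order is bounded independently of $y$. Its roots are values of characters at $\sigma$. As $O$ is connected, no quotient of two distinct roots is a root of unity. By Schmidt's theorem \cite{Sc}, the number of zeros of such a sequence is bounded in terms of its order.

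\emph{Step 2: grouping the indices.} By Theorem~\ref{criterion}, it remains to take a subvariety $Y$ whose generic point lies in $O$, and to deduce $(\mathrm T_Y)$ from $(\mathrm T_{\bar O})$. Suppose that $(\mathrm T_Y)$ fails, and fix $m$ large for $Y$. For each $\nu>m$ there are then a regular point $y_\nu$ of $Y\cap O$ outside $Z_m\cup\dots\cup Z_{\nu-1}$, and an integer $n_\nu$, such that $\I_{[m,n_\nu)}\otimes\OO_Y$ has torsion at $y_\nu$.

The set $B_\nu=\{j\ge m:y_\nu\in Z_j\}$ lies in $[\nu,\infty)$ and has at most $N$ elements. After passing to a subsequence we may write
\[
B_\nu=\bigsqcup_i(C_i+m_i^\nu),\qquad B_\nu\cap[m,n_\nu)=\bigsqcup_i(C_i'+m_i^\nu).
\]
Here the $C_i$ are fixed finite sets, $C_i'$ is a fixed and possibly empty initial segment of $C_i$, and $m_i^\nu\to\infty$ and $|m_i^\nu-m_j^\nu|\to\infty$ for $i\ne j$. Put $\K_i=\I_{C_i'}\otimes\OO_O$.

\emph{Step 3: for $\nu\gg0$, the sheaf $\K_i$ is torsionfree at $\sigma^{m_i^\nu}(y_\nu)$.} If not, some associated point $\eta$ of $\K_i$, other than the generic point of $O$, specializes to $\sigma^{m_i^\nu}(y_\nu)$ for infinitely many $\nu$. Let $D=\{j\in\mb Z:\eta\in Z_j\}$, a finite set. For large such $\nu$ we have $D+m_i^\nu\subseteq B_\nu$, and so $D\subseteq C_i$. Hence $D\cap C_i'=D\cap(-\infty,n')$ for some $n'$.

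Let $m'$ and $\bar O^\circ$ be given by $(\mathrm T_{\bar O})$. Every set $\{\sigma^{-u}:u\ge u_0\}$ is dense in $G$. So there are arbitrarily large $u$ with $\sigma^{-u}(\eta)\in\bar O^\circ$. For large $u$, the ideals $\I_{[m',n'+u)}$ and $\I_{C_i'+u}$ agree at $\sigma^{-u}(\eta)$. Then $\I_{[m',n'+u)}\otimes\OO_O$ has torsion there, contradicting $(\mathrm T_{\bar O})$.

\emph{Step 4: conclusion.} Consider the open subset of the smooth variety $O$ on which $\K_i$ is torsionfree. By the Auslander--Buchsbaum formula, the closed locus in it where $\pd\K_i\ge p$ has codimension at least $p+1$, for each $p\ge1$. Apply Proposition~\ref{translates} to $Y\cap O\to O$ and $g=\sigma^{-1}$, for every subset of the indices $i$ and every choice of closures of components of these loci. There are finitely many choices, and we fix $\nu$ large enough for all of them.

Let $y$ be a point of $\operatorname{Spec}\OO_{Y,y_\nu}$, and let $p_i$ be the projective dimension over $\OO_{O,y}$ of $\I_{C_i'+m_i^\nu}\otimes\OO_{O,y}$. If $s\ge1$ of the $p_i$ are positive, then
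\[
\dim\OO_{Y,y}\ \ge\ \sum_{p_i>0}(p_i+1)-(s-1)\ =\ \sum_ip_i+1 .
\]
Take finite free resolutions of the modules $\I_{C_i'+m_i^\nu}\otimes\OO_{O,y_\nu}$, and tensor them with each other and with $\OO_{Y,y_\nu}$. At $y$ the resulting complex is homotopy equivalent to a free complex of length $\sum p_i$. By Lemma~\ref{local}(2), the module $\OO_{Y,y_\nu}\otimes\bigotimes_i\I_{C_i'+m_i^\nu}$ is torsionfree. It maps onto $\OO_{Y,y_\nu}\otimes\I_{[m,n_\nu)}$, and both modules have rank one. So the map is an isomorphism, contrary to the choice of $y_\nu$.
\end{proof}

\begin{corollary}\label{abelian}
Let $X$ be an abelian variety in characteristic zero, and let $\sigma$ be translation by an element generating a dense subgroup. For all $Z$ and $L$ as in Hypothesis~\ref{data}, the ring $R(X,Z,L,\sigma)$ is noetherian but not strongly noetherian.
\end{corollary}

\begin{proof}
The only orbit is $X$, and $(\mathrm T_X)$ is trivial. Apply Theorems~\ref{orbits} and \ref{not strong}, together with \eqref{opposite}.
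\end{proof}

\section{Subalgebras of Zhang twists}\label{twists}

We return to Definition~\ref{def R}, with $2\le\dim V\le t$. Let $X=\mb P^t$ and $L=\OO(1)$. Let $\sigma$ be the automorphism with $\sigma^*=\phi$, and let $Z$ be the linear space defined by $V$. Hypothesis~\ref{data} holds with $\mb G=\operatorname{PGL}_{t+1}$. Directly from its definition, $\rho$ is monotone, and
\begin{equation}\label{rho}
\rho(A)\le\dim V_A-1,\qquad\rho(A)\le|A|(\dim V-1).
\end{equation}

\begin{lemma}\label{linear}
We have $R(\phi,V)=R(\mb P^t,Z,\OO(1),\sigma)$. If $y\in\mb P^t$ and $A_y\ne\emptyset$, then $(\OO_X/\I_A)_y$ has projective dimension $\rho(A_y)+1$.
\end{lemma}

\begin{proof}
Let $I_A\subseteq U$ be the product of the ideals generated by the $\phi^j(V)$, $j\in A$. It has regularity $|A|$ by Conca and Herzog \cite[Theorem~3.1]{CH}, and projective dimension $\rho(A)$ by Conca and Tsakiris \cite[Corollary~2.4(4)]{CT}. By the first fact, $I_{[0,n)}$ agrees with its saturation in degree $n$. So $\coH^0(\J_{[0,n)})=\phi^{n-1}(V)\cdots\phi(V)V=R(\phi,V)_n$.

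The minimal resolution of $I_{A_y}$ is extended from the polynomial subring generated by $V_{A_y}$, and all elements of $V_{A_y}$ vanish at $y$. The resolution therefore stays minimal at $y$, which proves the second claim.
\end{proof}

This makes the criterion numerical. Consider the following condition on a subvariety $Y\subseteq\mb P^t$:
\begin{enumerate}
\item[$(\mathrm N_Y)$] there is $m$ such that, for every nonempty finite $A\subseteq[m,\infty)$, each component of $Y\cap\bigcap_{j\in A}Z_j$ has codimension at least $\rho(A)+1$ in $Y$.
\end{enumerate}

\begin{proposition}\label{numerical}
Let $\phi$ be arbitrary, and assume Hypothesis~\ref{bounded}. For each $Y$, condition $(\mathrm N_Y)$ implies $(\mathrm T_Y)$. Moreover, $R(\phi,V)$ is left noetherian if and only if $(\mathrm N_Y)$ holds for all $Y$.
\end{proposition}

\begin{proof}
Suppose that $(\mathrm N_Y)$ holds. By Lemma~\ref{linear}, the projective dimension of $\OO_X/\I_{[m,n)}$ at any $y\in Y$ is at most $\dim\OO_{Y,y}$. Restrict a free resolution to the regular locus of $Y$. Lemma~\ref{local}(2) shows that it stays acyclic, so $(\mathrm T_Y)$ holds.

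By Theorem~\ref{criterion}, it remains to prove every $(\mathrm N_Y)$ assuming every $(\mathrm T_Y)$. Let $Y$ be a minimal counterexample. There are sets $A_\nu$ with $\min A_\nu\to\infty$, and points $y_\nu\in Y\cap\bigcap_{j\in A_\nu}Z_j$ with $\dim\OO_{Y,y_\nu}\le\rho(A_\nu)$. A proper subvariety of $Y$ containing infinitely many $y_\nu$ would be a smaller counterexample. So, with $m$ and $Y^\circ$ as in $(\mathrm T_Y)$, some $y=y_\nu$ lies in $Y^\circ$ and has $A_\nu\subseteq[m,n)$ for some $n$. Lemmas~\ref{linear} and \ref{local}(1) now give
\[
\rho(A_\nu)+1\le\rho\big([m,n)_y\big)+1\le\dim\OO_{Y,y},
\]
a contradiction.
\end{proof}

\begin{theorem}\label{classification}
Let $\phi$ be generic, let $2\le\dim V\le t$, and let $V$ lie in no proper $\phi$-stable subspace of $S_1$. Then $R(\phi,V)$ is noetherian on either one side if and only if \eqref{LA} holds for all $A$ and $F$. It has GK-dimension $t+1$ and is not strongly noetherian on either side.
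\end{theorem}

\begin{proof}
In both cases of Definition~\ref{def R}, $\sigma$ has a dense orbit. If $M$ is a matrix representing $\sigma$, then $k^{t+1}$ is therefore a cyclic $k[M]$-module, so it is isomorphic to $k[M]$. The closure $G$ of $\langle\sigma\rangle$ has dimension at least $t$, and lies in the connected $t$-dimensional group $k[M]^\times/k^\times$. So the two groups are equal, and $(G,\sigma)$ is good. The $G$-orbits correspond to the finitely many nonzero ideals of $k[M]$. Their closures are the linear spaces $Y_F$ defined by the proper $\phi$-stable subspaces $F\subset S_1$. By the assumption on $V$, none lies in $Z$. Thus Theorem~\ref{orbits} applies, and in particular Hypothesis~\ref{bounded} holds.

The intersection $Y_F\cap\bigcap_{j\in A}Z_j$ is empty if $V_A+F=S_1$. Otherwise it has codimension $\dim(V_A+F)/F$ in $Y_F$. Translating $A$ changes neither this number nor $\rho(A)$. Hence $(\mathrm N_{Y_F})$ is equivalent to \eqref{LA} for this $F$ and all $A$.

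If $R(\phi,V)$ is left noetherian, then \eqref{LA} follows from Proposition~\ref{numerical}. Conversely, \eqref{LA} gives $(\mathrm T_{Y_F})$ for every $F$ by the same proposition, and then $R(\phi,V)$ is left noetherian by Theorem~\ref{orbits}. Condition \eqref{LA} is unchanged when $(\phi,V)$ is replaced by $(\phi^{-1},\phi^{-1}V)$, so the right side follows from \eqref{opposite}. The last sentence follows from Theorems~\ref{criterion} and \ref{not strong}.
\end{proof}

\begin{corollary}\label{examples}
Let $\phi(x_i)=p_ix_i$ with $p_0=1$. Suppose that $p_1,\dots,p_t$ are algebraically independent over the prime field, or that $\cha k=0$ and they are distinct primes. Put $f=x_0+\dots+x_t$, and let $2\le e\le t$.
\begin{enumerate}
\item If $V$ is spanned by $f,\phi(f),\dots,\phi^{e-1}(f)$, then $R(\phi,V)$ is noetherian.
\item $R(\phi,V)$ is noetherian for all $e$-dimensional $V$ outside a countable union of proper closed subsets of the Grassmannian.
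\item Let $V$ have a basis $\sum a_ix_i$, $\sum b_ix_i$ in which every variable occurs. Then $R(\phi,V)$ is noetherian if and only if $a_ib_j\ne a_jb_i$ for all $i\ne j$.
\end{enumerate}
None of these rings is strongly noetherian.
\end{corollary}

\begin{proof}
The automorphism $\phi$ is generic. Its stable subspaces $F$ are spanned by variables, so $S_1/F=k^J$ for some $J\subseteq\{0,\dots,t\}$. Every minor of the matrix $(p_i^j)$, with $0\le i\le t$ and $j\in\mb Z$, is nonzero. In the first case it is a signed sum of distinct Laurent monomials, and in the second it is a generalized Vandermonde determinant of distinct positive reals. So for finite $D\subseteq\mb Z$, the elements $\phi^j(f)$ with $j\in D$ span a subspace of $k^J$ of dimension $\min\{|D|,|J|\}$.

(1) Taking $D=A+[0,e)$ shows that $\dim(V_A+F)/F=\min\{\dim V_A,|J|\}$. Now \eqref{LA} follows from \eqref{rho}.

(2) For fixed $A$ and $F$, the condition $\dim(V_A+F)/F=\min\{e|A|,|J|\}$ is open in $V$. It holds for the span of $f,\phi^u(f),\dots,\phi^{(e-1)u}(f)$ when $u>\max A-\min A$. These countably many conditions imply \eqref{LA}, by \eqref{rho}, and they force $V$ to lie in no proper stable subspace.

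(3) Condition \eqref{LA} for $A=\{0\}$ and $J=\{i,j\}$ says that $a_ib_j\ne a_jb_i$. Conversely, assume all these inequalities, and regard $k^J$ as a ring under coordinatewise multiplication. The image of $V$ in $k^J$ is spanned by elements $v$ and $\mu v$, where $v$ is a unit and $\mu$ has distinct coordinates. Let $W$ be the span of the vectors $(p_i^j)_{i\in J}$ for $j\in A$. The image of $V_A$ is $v(W+\mu W)$.

If $W=k^J$, then \eqref{LA} holds. Otherwise $\dim W=|A|$. As $W$ contains a unit and $\mu$ generates the algebra $k^J$, we cannot have $\mu W\subseteq W$. So $\dim(W+\mu W)\ge|A|+1\ge\rho(A)+1$, by \eqref{rho}.
\end{proof}

For $\dim V\ge3$, the nonvanishing of the Pl\"ucker coordinates is no longer sufficient.

\begin{example}\label{not enough}
Take $\phi$ and $f$ as in Corollary~\ref{examples}, with $t=5$. Let $V$ be spanned by $f$, $\phi(f)$ and $\phi^2(f)+\alpha x_5$. For all but finitely many $\alpha\ne0$, every Pl\"ucker coordinate of $V$ is nonzero and every subvariety of $\mb P^5$ meets $Z_j$ properly for $|j|\gg0$. Nevertheless, $R(\phi,V)$ is not noetherian on either side.
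\end{example}

\begin{proof}
The Pl\"ucker coordinates are polynomials in $\alpha$ that are nonzero at $\alpha=0$. When none vanishes, $Z$ meets each torus orbit properly. Proposition~\ref{translates} with $s=1$, applied on each orbit, then gives the claim about subvarieties.

For $A=\{0,1\}$ the space $V_A$ has basis $f,\phi(f),\phi^2(f),\phi^3(f),x_5$, so $\rho(A)=4$. With $F=kx_5$, the left side of \eqref{LA} is $4$ and the right side is $5$.
\end{proof}

\appendix
\section{Commutative lemmas}

\begin{proof}[Proof of Lemma~\ref{uniform}]
We prove the statements with the powers $\sigma^j$ replaced by arbitrary elements of $\mb G$. The data are then parametrized by the varieties $\mb G^a$ with $a\le\max\{r,1\}$. By noetherian induction, it is enough to find a constant that works on a dense open subset of any given subvariety $W\subseteq\mb G^a$.

Carry out on $X\times W$ the constructions in the statement: the products, intersections and tensor products, the subscheme in (4), and the kernel of the surjection $(\bigotimes E_i)\otimes\OO\to\J_A$. Also choose $q$ such that $h^q$ and $h^{q+1}$ have the same kernel on the family $\I_A\otimes\OO_Y$. By generic flatness we may shrink $W$ so that these finitely many sheaves, and the cokernels of the maps defining them, are flat over $W$. The constructions then commute with passage to fibres.

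In particular the kernels of $h^q$ and $h^{q+1}$ agree on each fibre, which gives (3). Parts (1) and (2) follow from Serre's vanishing and generation theorems relative to $W$, together with base change; for the surjectivity in (2), use the vanishing of $\coH^1$ of the twisted kernel. Part (4) follows from the same vanishing and the constancy of the Hilbert polynomial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
(1) By Auslander's rigidity theorem \cite{Au}, the vanishing of $\tor_1^D(\bar D,M)$ implies that of $\tor_i^D(\bar D,M)$ for all $i\ge1$. So the minimal resolution of $M$ remains a minimal resolution over $\bar D$. Its length is at most $\operatorname{depth}\bar D$ by the Auslander--Buchsbaum formula.

(2) If the higher homology is nonzero, localize at a minimal prime $\mf q$ of its support. We get a free complex of length at most $\operatorname{depth}D_{\mf q}$ whose higher homology is nonzero and of finite length. This contradicts the acyclicity lemma \cite{PS}. Under the further assumption, $\pd\coH_0(F_\bullet)_{\mf q}<\operatorname{depth}D_{\mf q}$ for each $\mf q\ne0$. So no nonzero prime is associated to $\coH_0(F_\bullet)$.
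\end{proof}

The last proof combines Skolem's $p$-adic method with the following case of Ax's theorem \cite[Theorem~3]{Ax}. Let $C$ be a field of characteristic zero, and let $y_1,\dots,y_n\in C[[w_1,\dots,w_c]]$, $n\ge1$, be $\mb Q$-linearly independent series without constant term. Then $\trd_CC(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+1$.

\begin{proof}[Proof of Lemma~\ref{Ax}]
If $T$ is trivial, then $B$ is infinite and $\bar B$ is a point. Otherwise write $g=(1,\lambda)$; no coordinate $\lambda_j$ of $\lambda$ is a root of unity. By \cite{Ca}, there is an embedding of $\mb Q(\lambda)$ in $\mb Q_p$, for some odd prime $p$, under which all the $\lambda_j$ are units. The dimensions of $B$ and $\bar B$ may be computed over $\mb Q_p$, since these are closures of sets of $\mb Q(\lambda)$-points.

After passing to a subsequence, $m^\nu=m^0+(p-1)u^\nu$ with $m^0,u^\nu\in\mb Z^s$. Put $\alpha_j=\log\lambda_j^{p-1}\neq0$. The coordinates of $g^{m^\nu}$ are the values at $u^\nu$ of the elements
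\begin{equation}\label{coords}
m_i^0+(p-1)u_i,\qquad\lambda_j^{m_i^0}\exp(\alpha_ju_i)
\end{equation}
of the Tate algebra $\mb Q_p\langle u_1,\dots,u_s\rangle$. This algebra is noetherian. So we may assume that the ideal of series vanishing at all the $u^\nu$ does not grow on passing to a further subsequence. It is then prime. The factor ring $D$ has positive dimension, and the $u^\nu$ are Zariski dense in its spectrum. As affinoid algebras are excellent, one of them is a regular point, and after changing $m^0$ we may take it to be the origin.

Completing there embeds $D$ in $\mb Q_p[[w_1,\dots,w_c]]$. The $u_i$ become series without constant term, not all zero. A polynomial over $\mb Q_p$ vanishes on the elements \eqref{coords} of $D$ exactly when it vanishes at all the $g^{m^\nu}$. Writing $y$ for the family $(\alpha_ju_i)_{i,j}$, we conclude that
\[
\dim B=\trd_{\mb Q_p}\mb Q_p(y,e^y),\qquad\dim\bar B=\trd_{\mb Q_p}\mb Q_p(e^y).
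\]
Let $n\ge1$ be the dimension of the $\mb Q$-span of $y$. The second number is at most $n$, and the first is at least $n+1$ by Ax's theorem.
\end{proof}

\end{document}
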